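\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{summary}[theorem]{Summary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intp}{\int_{x\neq0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence and Classification of Ground and KMS States\\ for Arbitrary Linear Boson Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

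\begin{abstract}
The equilibrium problem is solved for an arbitrary one-parameter group of Bogoliubov automorphisms of the Weyl algebra over a pre-symplectic space. A positive energy representation, a ground state, and a KMS state at any given temperature all exist under one and the same condition on the classical dynamics. For differentiable dynamics this condition is the non-negativity of the classical energy. All ground and KMS states, regular or not, are then determined. Each is the product of an explicit Gaussian functional with a state of the zero modes, and the KMS states form a Bauer simplex which does not depend on the temperature. No one-particle Hilbert space is presupposed. The main tool is a reflection estimate, by which every equilibrium state is automatically regular, with finite second moments, on the increments of the classical motion. As an application, the Klein--Gordon field on a spacetime with an ergoregion has no KMS state and no positive energy representation at all.
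\end{abstract}

\section{Introduction}

We determine when a linear Boson system has ground states or thermal states, and we list all of them. The treatment is more general than the customary one in three respects. The classical dynamics is any linear group $T_t$ preserving a pre-symplectic form $\sigma$ on a real vector space $E$. No complex structure, scalar product or spectral condition is given in advance. And all states of the Weyl algebra are admitted, whether or not they are regular or have a two-point function. The need for this generality, and the difficulty it causes, are visible already for a single particle.

\subsection{The equilibrium problem for one degree of freedom}\label{s:one}

Let $E=\R^2$, with $\sigma((u,v),(u',v'))=uv'-vu'$ and Weyl elements $W(u,v)=e^{i(uQ+vP)}$. Consider the dynamics of the Hamiltonian $\frac12(P^2+kQ^2)$. For $k>0$ there is a Gibbs state at each inverse temperature $\beta$. For $k<0$ one expects no equilibrium. The usual proofs of this compute with field operators, however, and a general state of the Weyl algebra does not possess any.

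The case $k=0$ shows that such states cannot be dismissed. Here $T_t(u,v)=(u,v+tu)$, and
\begin{equation}\label{eq:maxwell}
\omega(W(u,v))=\delta_{u,0}\,e^{-v^2/2\beta}
\end{equation}
is a KMS state. The momentum has the Maxwell distribution, and the position operator does not exist.

Is \eqref{eq:maxwell} the only KMS state? For $f=(1,0)$ and $F(t)=\omega(W(-f)W(T_tf))$, the KMS condition reads $F(t+i\beta)=e^{-it}F(t)$. The standard uniqueness argument divides $F$ by the Gaussian solution $e^{it/2-t^2/2\beta}$ and applies Liouville's theorem to the periodic quotient. This fails, since the quotient need not be bounded. In fact all the theta series
\[
\sum_{p\in p_0+\mathbb Z}e^{-\beta p^2/2}\,e^{it(p+1/2)}
\]
solve the same equation. They can be excluded by using the multiples $\lambda f$ and letting $\lambda\to0$. But for a possibly non-regular state nothing is known beforehand about the dependence on $\lambda$. Our first task is to gain control of this limit.

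\subsection{Overview of earlier work and of the present results}

The characterization of the vacuum of a linear field by positivity of the energy goes back to Segal \cite{Segal} and Weinless \cite{Weinless}. They deal with regular states and with a unitary dynamics in a one-particle Hilbert space. Rocca, Sirugue and Testard \cite{RST} describe the KMS states of quasi-free evolutions under restrictions which include positivity of the excitation spectrum. Kay \cite{Kay79,Kay85} proves uniqueness of ground and KMS one-particle structures without zero modes. Sanders \cite{Sanders} uses such structures to describe all ground and KMS states on the Weyl algebra of a scalar field with strictly positive potential on a stationary spacetime. Neeb and Russo \cite{NR} obtain a structure theorem for ground state representations of Heisenberg groups under a splitting condition on the dynamics.

Concerning the role of the classical energy, Derezi\'nski and G\'erard \cite{DG} construct a quantization from a positive energy form. Conversely, positivity of the classical energy is known to follow from the existence of a \emph{quasi-free} KMS state or non-degenerate ground state \cite[Section~9]{Gerard}. Non-regular Gaussian states for infrared singular fields appear in \cite{AMS}, and the ground state of the free particle is determined in \cite[Proposition~B.1]{LMS}. Zellner \cite{Zellner} shows that continuous positive energy representations of oscillator groups are automatically smooth.

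As far as we know, the general problem has remained open: to decide from $(E,\sigma,T_t)$ alone whether any equilibrium state exists, and to find all of them. Theorems~\ref{th:exist} and~\ref{th:class} solve it.

Section~\ref{s:prelim} introduces the classical stability condition and the objects derived from it. Section~\ref{s:nec} shows that this condition is forced by any equilibrium state or positive energy representation. The point is that the Weyl relations prescribe the phase of a symmetrized autocorrelation function of $W(\lambda f)$, and that this phase is proportional to $\lambda^2$. Schwarz reflection converts this information into a bound of order $\lambda^2$ for the deviation of the function from $1$.

In Section~\ref{s:exist} we construct equilibrium states for every stable system, and in Section~\ref{s:class} we prove that there are no others. There the KMS condition is differentiated at $\lambda=0$, which produces a fluctuation--dissipation relation of Kubo's type \cite{Kubo}. Section~\ref{s:appl} contains consequences and examples. The construction of the classical spectral measures is deferred to Appendix~\ref{app}.

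\section{Basic notions and classical results}\label{s:prelim}

Scalar products are linear in the second argument. For a Schwartz function $k$ we put $\hat k(x)=\int k(t)e^{ixt}dt$. The \emph{spectral distribution} $\tilde p$ of a tempered distribution $p$ is defined by $\tilde p(\hat k)=\int kp\,dt$, so that formally $p(t)=\int e^{ixt}\tilde p(dx)$.

For $0<\beta\le\infty$ let $S_\beta=\{z\in\C\mid 0\le\Im z\le\beta\}$. A function on a closed strip, half-plane or half-disc is called \emph{analytic} if it is continuous there and holomorphic in the interior. If $G$ is analytic and polynomially bounded on $S_\beta$, a shift of the contour gives, in the sense of distributions on $\R$,
\begin{equation}\label{eq:shift}
\widetilde{G(\cdot+i\beta)}=e^{-\beta x}\,\tilde G\quad(\beta<\infty),
\qquad \operatorname{supp}\tilde G\subseteq[0,\infty)\quad(\beta=\infty).
\end{equation}

\subsection{Weyl algebra and equilibrium states}

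Let $\sigma$ be an antisymmetric bilinear form, possibly degenerate, on a real vector space $E$. The Weyl algebra $\cW(E,\sigma)$ is the universal $C^*$-algebra generated by unitaries with
\[
W(f)W(g)=e^{-\frac i2\sigma(f,g)}W(f+g),\qquad W(f)^*=W(-f).
\]
By $\chi(f)=\omega(W(f))$, its states $\omega$ correspond bijectively to the functions $\chi:E\to\C$ with $\chi(0)=1$ which are \emph{$\sigma$-positive}, that is,
\begin{equation}\label{eq:pos}
\sum_{j,l}\overline{z_j}z_l\,e^{\frac i2\sigma(f_j,f_l)}\chi(f_l-f_j)\ge0
\end{equation}
for all finite families $z_j\in\C$, $f_j\in E$ \cite{MSTV,BHR}. The weak$^*$ topology is that of pointwise convergence. The state is \emph{regular} if $\lambda\mapsto\chi(\lambda f)$ is continuous for each $f$.

We use three standard facts.
\begin{itemize}\itemsep0pt
\item If $s$ is a positive symmetric form with $\sigma(f,g)^2\le s(f,f)s(g,g)$, then $e^{-s(f,f)/4}$ is $\sigma$-positive \cite{MV}.
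\item The product of a $\sigma_1$-positive and a $\sigma_2$-positive function is $(\sigma_1+\sigma_2)$-positive, by Schur's product theorem.
\item A $\sigma$-positive function on a subspace stays so when extended by zero. Indeed, the matrix in \eqref{eq:pos} is then block diagonal along the cosets.
\end{itemize}

A \emph{linear Boson system} $(E,\sigma,T_t)$ has in addition a one-parameter group of linear maps $T_t$ preserving $\sigma$, such that all functions $t\mapsto\sigma(f,T_tg)$ are continuous. It defines the automorphisms $\alpha_t(W(f))=W(T_tf)$.

\begin{definition}[Equilibrium]
Let $0<\beta\le\infty$. A state $\omega$ is a \emph{$\beta$-equilibrium state} if, for all $f,g\in E$, the function $t\mapsto\omega(W(f)W(T_tg))$ has a bounded analytic extension to $S_\beta$ which, in case $\beta<\infty$, takes the value $\omega(W(T_tg)W(f))$ at $t+i\beta$.

A \emph{positive energy representation} is a unital representation of $\cW(E,\sigma)$ on a non-zero Hilbert space in which $\alpha_t$ is implemented by $e^{itH}$, with $H$ self-adjoint and bounded below.
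\end{definition}

These are the usual KMS states ($\beta<\infty$) and ground states ($\beta=\infty$), cf.\ \cite{BR,Sanders}. They are invariant, by Liouville's theorem. In the GNS representation, with cyclic vector $\Omega$, the dynamics is implemented by a strongly continuous group $U_t=e^{itH}$ fixing $\Omega$. An invariant state with strongly continuous $U_t$ is a ground state precisely if $H\ge0$. We omit the symbol for a representation.

The continuity assumption on $\sigma(f,T_tg)$ excludes nothing of interest. Whenever $\alpha_t$ has a strongly continuous implementation, the group commutator $e^{i\lambda\sigma(f,T_tg)}$ of $W(T_tg)$ and $W(\lambda f)$ is continuous in $t$ for every real $\lambda$. Hence so is $\sigma(f,T_tg)$.

\subsection{Classical stability and spectral measures}

We write $c_f(t):=\sigma(f,T_tf)$.

\begin{definition}[Stability]\label{def:stable}
The system is \emph{stable} if for each $f\in E$ there are a number $a_f\ge0$ and a positive measure $\nu_f$ on $(0,\infty)$ such that
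\begin{equation}\label{eq:stable}
c_f(t)=a_ft+\int\sin(xt)\,d\nu_f(x),\qquad \int\min(1,x)\,d\nu_f(x)<\infty .
\end{equation}
\end{definition}

In this case the spectral distribution of $c_f'$ is a positive even measure $\eps_f$. It has mass $a_f$ at the origin and equals $\frac12x\,d\nu_f$ on $(0,\infty)$. Thus $a_f$ and $\nu_f$ are unique, and
\begin{equation}\label{eq:eps}
c_f(t)=\int\frac{\sin xt}{x}\,d\eps_f(x),\qquad \int\min(1,|x|^{-1})\,d\eps_f(x)<\infty .
\end{equation}
Dominated convergence gives $c_f(t)/t\to a_f$ as $t\to\infty$.

\begin{proposition}[Differentiable dynamics]\label{pr:diff}
Suppose all functions $t\mapsto\sigma(f,T_tg)$ are continuously differentiable. Then the system is stable if and only if the classical energy $\frac12c_f'(0)$ is non-negative for all $f\in E$.
\end{proposition}

\begin{proof}
If the system is stable, the continuous function $c_f'$ is positive-definite, so $c_f'(0)\ge0$. Conversely, $e(f,g):=\partial_t\sigma(f,T_tg)|_{t=0}$ is a symmetric, $T_t$-invariant form. If it is non-negative, then $c_f'(t)=e(f,T_tf)$ is real, continuous and positive-definite. Bochner's theorem and one integration give \eqref{eq:stable}.
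\end{proof}

The next lemma polarizes \eqref{eq:eps}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{le:spec}
For a stable system there are locally finite complex measures $\eps_{fg}$ on $\R$, real bilinear in $f,g\in E$, with $\eps_{ff}=\eps_f$ and the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] $\eps_{gf}(dx)=\overline{\eps_{fg}(dx)}=\eps_{fg}(-dx)$, and $\eps_{f,T_tg}=e^{ixt}\eps_{fg}$.
\item[(b)] $\big(\int\varphi\psi\,d|\eps_{fg}|\big)^2\le\int\varphi^2d\eps_f\int\psi^2d\eps_g$ for Borel functions $\varphi,\psi\ge0$.
\item[(c)] The form $a(f,g):=\eps_{fg}(\{0\})$ is real, symmetric and positive, and
\begin{equation}\label{eq:polar}
\sigma(f,T_tg)=\sigma(f,g)+t\,a(f,g)+\intp\frac{e^{ixt}-1}{ix}\,d\eps_{fg}(x).
\end{equation}
\end{enumerate}
In particular $\sigma(f,T_tg)=O(1+|t|)$.
\end{lemma}

\subsection{Covariance forms and zero modes}\label{s:cov}

The space of \emph{increments} of the motion is
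\[
D:=\operatorname{span}_\R\{T_tg-g\mid g\in E,\ t\in\R\}.
\]
When $g$ is fixed, we abbreviate $h_t:=T_tg-g$.

For the rest of this subsection let the system be stable. Put
\[
\theta_\beta(x):=\tanh(\beta x/2),\qquad\theta_\infty(x):=\operatorname{sgn}x,\qquad
w_\beta(x):=\frac1{x\,\theta_\beta(x)}\ \ge\ \frac1{|x|}.
\]
Whenever the integral converges absolutely, we define the real number
\[
m(f,g):=\sigma(f,g)-\intp\frac{d\eps_{fg}(x)}{ix}=-m(g,f).
\]
If moreover $a_f=0$, then \eqref{eq:polar} becomes
\begin{equation}\label{eq:mean}
\sigma(f,T_tg)=m(f,g)+\intp\frac{e^{ixt}}{ix}\,d\eps_{fg}(x).
\end{equation}
So $m(f,g)$ is the time average of the commutator function. By Lemma~\ref{le:spec}(b) it is defined for all $f,g$ in the subspace
\[
E_\infty:=\Big\{f\in E\ \Big|\ a_f=0,\ \intp w_\infty\,d\eps_f<\infty\Big\}.
\]

Now let $\beta<\infty$. If $\intp w_\beta\,d\eps_f<\infty$, then $m(f,g)$ is defined for \emph{every} $g\in E$, because $(x^2w_\beta)^{-1}=\theta_\beta/x$ is $\eps_g$-integrable. Let $N$ be the real Hilbert space obtained from $(E,a)$ by dividing out the null vectors and completing. Write $[g]\in N$ for the class of $g$. We define $E_\beta$ as the space of all $f\in E$ such that
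\[
a_f=0,\qquad\intp w_\beta\,d\eps_f<\infty,\qquad
m(f,g)=\ip{f^\flat}{[g]}\ \text{ for some } f^\flat\in N\text{ and all }g\in E .
\]
This space is the same for all finite $\beta$, and it is contained in $E_\infty$.

For $0<\beta\le\infty$, the \emph{covariance form} on $E_\beta$ is
\begin{equation}\label{eq:cov}
s_\beta(f,g):=\intp w_\beta\,d\eps_{fg}+\frac2\beta\ip{f^\flat}{g^\flat},\qquad s_\beta(f):=s_\beta(f,f).
\end{equation}
Here and below, terms with a factor $1/\beta$ are to be omitted for $\beta=\infty$. The first term of $s_\beta(f)$ is the familiar $\int\coth(\beta x/2)\,d\nu_f$. The second is a Maxwell term as in \eqref{eq:maxwell}.

\begin{lemma}\label{le:cov}
Let $0<\beta\le\infty$.
\begin{enumerate}\itemsep0pt
\item[(a)] $D\subseteq E_\beta$. For $u\in E_\beta$ and $g\in E$,
\begin{align}
s_\beta(u,h_t)&=\intp w_\beta\,(e^{ixt}-1)\,d\eps_{ug}-\frac{2t}\beta\,m(u,g),\label{eq:suh}\\
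s_\beta(h_t,h_{t'})&=\intp w_\beta\,(e^{-ixt}-1)(e^{ixt'}-1)\,d\eps_g+\frac{2tt'}\beta\,a_g.\label{eq:shh}
\end{align}
\item[(b)] The form $m$ vanishes on $E_\beta\times D$, and for $\beta<\infty$ on $E_\beta\times E_\beta$. For $f,g\in E_\beta$ one has $(\sigma(f,g)-m(f,g))^2\le s_\beta(f)s_\beta(g)$.
\item[(c)] For each $f\in E_\beta$ there is a sequence $f^{(n)}\in f+D$ with $s_\beta(f^{(n)})\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\eps_{h_t}=|e^{ixt}-1|^2\eps_g$. Hence $a_{h_t}=0$, and $w_\beta$ is $\eps_{h_t}$-integrable. By \eqref{eq:polar}, $m(f,h_t)=t\,a(f,g)$ for all $f\in E$. So $h_t\in E_\beta$ with $h_t^\flat=-t[g]$, and both formulas follow.

(b) For $f\in E_\beta$ we have $[f]=0$. This gives $m(f,h_t)=0$, and for $\beta<\infty$ also $m(g,f)=\ip{g^\flat}{[f]}=0$ for $g\in E_\beta$. The inequality follows from Lemma~\ref{le:spec}(b), since $|x|^{-1}\le w_\beta$.

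(c) The average $f_n=n^{-2}\sum_{j=1}^{n^2}T_{j/n}f$ lies in $f+D$. The density of $\eps_{f_n}$ with respect to $\eps_f$ is at most $1$ and tends to zero at each $x\ne0$. Thus $\intp w_\beta\,d\eps_{f_n}\to0$, which settles $\beta=\infty$.

For $\beta<\infty$ we have $f_n^\flat=f^\flat$, because $[f]=0$. Choose $g$ with $[g]$ close to $f^\flat$, and add $h_t/t$ to $f_n$. This replaces $f^\flat$ by $f^\flat-[g]$. At the same time $\intp w_\beta\,d\eps_{h_t/t}\to0$ as $t\to\infty$, by dominated convergence.
\end{proof}

By (b), $m$ descends to the quotient
\[
Z_\beta:=E_\beta/D .
\]
We call the pre-symplectic space $(Z_\beta,m)$ the \emph{space of zero modes}. Its form vanishes if $\beta<\infty$.

\section{From quantum stability to classical stability}\label{s:nec}

In this section the system is arbitrary. The Weyl relations give the identity
\begin{equation}\label{eq:phase}
\frac12\sum_\pm W(\mp\lambda g)\,W(\pm\lambda T_tg)
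=e^{\frac i2\lambda^2c_g(t)}\cdot\frac12\big(W(\lambda h_t)+W(\lambda h_t)^*\big).
\end{equation}
So in any state, the expectation value of the left side is a real multiple of $e^{\frac i2\lambda^2c_g(t)}$.

\subsection{A reflection estimate}

Let $B_r:=\{z\in\C\mid |z|\le2r,\ \Im z\ge0\}$.

\begin{lemma}[Reflection estimate]\label{le:refl}
Let $c$ be a continuous real function with $c(0)=0$. Suppose that, on some half-disc centred at $0$, there is an analytic $F_*$ such that $F_*(0)=1$ and $F_*e^{-ic/2}$ is real on the diameter.

Then there are $r\in(0,\frac12]$ and a continuous function $\eta\ge0$ on $[-r,r]$, with $\eta(0)=0$, which have the following property. If $0<\lambda\le1$, and $F$ is analytic on $B_r$ with
\[
F(0)=1,\qquad|F|\le e^{\lambda^2},\qquad Fe^{-i\lambda^2c/2}\ \text{ real on }[-2r,2r],
\]
then $|F(t)-1|\le\lambda^2\eta(t)$ for $|t|\le r$.
\end{lemma}

\begin{proof}
Choose $r$ so small that $\psi:=\log F_*$ is analytic on $B_r$, with $\psi(0)=0$ and $|\psi|\le1$. On the diameter, $\Im\psi-c/2$ is continuous and takes values in $\pi\mathbb Z$, so it vanishes. Therefore $R:=Fe^{-\lambda^2\psi}$ is real on the diameter.

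By reflection, $R$ extends holomorphically to the disc $|z|<2r$. There $|R|\le e^{2\lambda^2}$, and so $\Re(R-1)\le7\lambda^2$. Since $R(0)=1$, the Borel--Carath\'eodory inequality gives
\[
|R(t)-1|\le\frac{2|t|}{2r-|t|}\,7\lambda^2\le14\lambda^2\,\frac{|t|}r,\qquad|t|\le r .
\]
Now $F-1=e^{\lambda^2\psi}(R-1)+(e^{\lambda^2\psi}-1)$. We may thus take $\eta(t)=40|t|/r+2|\psi(t)|$.
\end{proof}

\subsection{Positive energy representations}

For a norm continuous dynamics it is standard to obtain a ground state as a limit of vectors of almost minimal energy. Here $\alpha_t$ is not norm continuous, and the reflection estimate is needed to keep continuity in the limit.

\begin{proposition}\label{pr:posen}
If there is a positive energy representation, then there is a ground state.
\end{proposition}

\begin{proof}
We may assume $\inf\operatorname{spec}H=0$. For $0<\delta\le1$ choose a unit vector $\xi_\delta$ with spectral support in $[0,\delta]$. Let $\omega$ be a weak$^*$ cluster point of the corresponding vector states as $\delta\to0$. It is invariant, since $\|e^{itH}\xi_\delta-\xi_\delta\|\le\delta|t|$.

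Fix $g\in E$. The function
\[
F^\delta(z):=\frac12\sum_\pm\ip{W(\pm g)\xi_\delta}{e^{izH}W(\pm g)e^{-izH}\xi_\delta}
\]
is analytic on $S_\infty$, with $F^\delta(0)=1$ and $|F^\delta(z)|\le e^{\delta\Im z}$. On the real axis it is an expectation value of \eqref{eq:phase} with $\lambda=1$. Lemma~\ref{le:refl}, with $F_*=F^1$, gives $|F^\delta(t)-1|\le\eta(t)$ for $|t|\le r$, uniformly in $\delta$.

The function $G^\delta(t):=\ip{W(g)\xi_\delta}{e^{itH}W(g)\xi_\delta}$ is the characteristic function of a probability measure on $[0,\infty)$. It satisfies $1-\Re G^\delta(t)\le2\eta(t)+2|t|$ for $|t|\le r$. So these measures form a tight family. Along the subnet defining $\omega$, the functions $G^\delta(t)$ converge to $\omega(W(-g)W(T_tg))$. By tightness, the limit is again the characteristic function of a probability measure on $[0,\infty)$.

In the GNS representation of $\omega$, each of the vectors $W(g)\Omega$ therefore has a continuous orbit and non-negative spectrum. These vectors are total, so $\omega$ is a ground state.
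\end{proof}

\subsection{Stability and automatic regularity}

\begin{proposition}[Automatic regularity]\label{pr:reg}
Let $\omega$ be a $\beta$-equilibrium state, $0<\beta\le\infty$.
\begin{enumerate}\itemsep0pt
\item[(a)] The system is stable.
\item[(b)] For each $h\in D$ the group $\lambda\mapsto W(\lambda h)$ is strongly continuous in the GNS representation, and $\Omega$ lies in the domain of its generator $\Phi(h)$. The map $Kh:=\Phi(h)\Omega$ is real linear on $D$.
\item[(c)] For each $g\in E$ the map $t\mapsto Kh_t$ is continuous, and $\|Kh_t\|=O(1+|t|)$. If $\beta=\infty$, then even $\|Kh_t\|^2=O(1+|t|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $g$. For $0<\lambda\le1$ let $F_\lambda(t)$ be the expectation value of \eqref{eq:phase} in $\omega$, that is,
\begin{equation}\label{eq:Fl}
F_\lambda(t)=e^{\frac i2\lambda^2c_g(t)}\,\Re\chi(\lambda h_t)=\int e^{ixt}\,d\mu_\lambda(x).
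\end{equation}
Here $\mu_\lambda$ is the average of the spectral measures of $H$ in the two unit vectors $W(\pm\lambda g)\Omega$. The function $F_\lambda$ has a bounded analytic extension to $S_\beta$, and $|F_\lambda|\le1$ there by the Phragm\'en--Lindel\"of principle. Lemma~\ref{le:refl}, with $F_*=F_1$, gives
\begin{equation}\label{eq:key}
|F_\lambda(t)-1|\le\lambda^2\eta(t),\qquad|t|\le r,\quad0<\lambda\le1 .
\end{equation}

(a) From \eqref{eq:key} and $1-\Re F_\lambda(2t)\le4(1-\Re F_\lambda(t))$ we get $F_\lambda(t)\to1$ for every $t$ as $\lambda\to0$. By \eqref{eq:Fl} this implies
\[
2\lambda^{-2}\Im F_\lambda(t)\longrightarrow c_g(t),\qquad t\in\R .
\]
For $\beta<\infty$ the KMS condition says $F_\lambda(t+i\beta)=F_\lambda(-t)$. By \eqref{eq:shift} this means $\mu_\lambda(-dx)=e^{-\beta x}\mu_\lambda(dx)$. For $\beta=\infty$, the measure $\mu_\lambda$ lives on $[0,\infty)$. In both cases, with $e^{-\infty}=0$,
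\begin{equation}\label{eq:nul}
2\lambda^{-2}\Im F_\lambda(t)=\int_{x>0}\sin(xt)\,d\nu^\lambda(x),\qquad
\nu^\lambda:=2\lambda^{-2}(1-e^{-\beta x})\,\mu_\lambda|_{(0,\infty)}\ \ge0 .
\end{equation}

For $0<b\le r$, the truncation inequality for characteristic functions and \eqref{eq:key} give
\[
\nu^\lambda([2/b,\infty))\le\frac2{\lambda^2b}\int_{-b}^b(1-\Re F_\lambda(t))\,dt\le4\max_{|t|\le b}\eta(t).
\]
The right side is independent of $\lambda$ and tends to zero with $b$. Next, $\sin(xr)\ge xr/3$ for $0\le x\le2/r$. Thus \eqref{eq:nul} at $t=r$ yields
\[
\frac r3\int_{0<x<2/r}x\,d\nu^\lambda(x)\le2\eta(r)+\nu^\lambda([2/r,\infty)).
\]
So the measures $\min(1,x)\nu^\lambda$ are uniformly bounded and tight on $[0,\infty)$. Along a sequence $\lambda\to0$ they converge weakly to a measure, which we write as $a_g\delta_0+\min(1,x)\nu_g$. The function $\sin(xt)/\min(1,x)$ is bounded and continuous on $[0,\infty)$, with value $t$ at $0$. Passing to the limit in \eqref{eq:nul} gives \eqref{eq:stable}.

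(b) Let $D'$ be the set of all $h\in E$ with $\|(W(\lambda h)-1)\Omega\|=O(|\lambda|)$ as $\lambda\to0$. For $h\in D'$, the Weyl relations show that $W(\lambda h)$ is strongly continuous on the total set of vectors $W(f)\Omega$, hence everywhere. Boundedness of the difference quotients puts $\Omega$ in the domain of the generator. Since
\[
W(\lambda(h+h'))=e^{\frac i2\lambda^2\sigma(h,h')}W(\lambda h)W(\lambda h'),
\]
the set $D'$ is a subspace and $K$ is linear on it. Moreover $D'$ is $T_t$-invariant, with $KT_t=U_tK$.

By \eqref{eq:Fl} and \eqref{eq:key}, for $|t|\le r$ and $|\lambda|\le1$,
\begin{equation}\label{eq:small}
\|(W(\lambda h_t)-1)\Omega\|^2=2-2\Re\chi(\lambda h_t)\le\lambda^2\big(2\eta(t)+|c_g(t)|\big).
\end{equation}
So $h_t\in D'$ for $|t|\le r$. The identity $h_{t+t'}=h_t+T_th_{t'}$ extends this to all $t$. Hence $D\subseteq D'$.

(c) We have $Kh_{t+t'}=Kh_t+U_tKh_{t'}$. By \eqref{eq:small}, $Kh_{t'}$ is bounded on $[-r,r]$ and tends to $0$ with $t'$. This gives continuity and linear growth.

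Let $\beta=\infty$. Since $\Re F_\lambda(t)=\Re\chi(\lambda h_t)+O(\lambda^4)$ for fixed $t$,
\[
\|Kh_t\|^2=\lim_{\lambda\to0}\int(1-\cos xt)\,d\nu^\lambda\le(2+|t|)\sup_\lambda\int\min(1,x)\,d\nu^\lambda .\qedhere
\]
\end{proof}

\section{Existence of equilibrium states}\label{s:exist}

\begin{proposition}[Construction]\label{pr:constr}
Let the system be stable, and let $0<\beta\le\infty$. If $\varrho$ is an $m$-positive function on $Z_\beta$ with $\varrho(0)=1$, then
\begin{equation}\label{eq:main}
\chi(f):=\begin{cases}\varrho(f+D)\,e^{-\frac14s_\beta(f)},&f\in E_\beta,\\[2pt] 0,&f\notin E_\beta,\end{cases}
\end{equation}
defines a $\beta$-equilibrium state.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:cov}(b), the Gaussian factor is $(\sigma-m)$-positive on $E_\beta$. So $\chi$ is $\sigma$-positive and defines a state $\omega$.

Let $f,g\in E$ and $u:=f+g$, so that $f+T_tg=u+h_t$. If $u\notin E_\beta$, both correlation functions vanish identically. If $u\in E_\beta$, then
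\begin{equation}\label{eq:corr}
\omega(W(f)W(T_tg))=\chi(u)\,e^{L(t)+M(t)},
\end{equation}
where
\[
L(t):=-\tfrac12s_\beta(u,h_t)-\tfrac i2\sigma(u,T_tg),\qquad
M(t):=-\tfrac14s_\beta(h_t)+\tfrac i2c_g(t).
\]
Put $n(x):=\frac12(w_\beta(x)+1/x)$. Then $n(x)+n(-x)=w_\beta(x)$ and $n(x)-n(-x)=1/x$. For $\beta<\infty$ we have $n(-x)=e^{-\beta x}n(x)$. For $\beta=\infty$, the function $n$ vanishes on $x<0$.

By \eqref{eq:polar}, \eqref{eq:suh} and \eqref{eq:shh}, $L$ and $M$ are the restrictions to $\R$ of
\begin{align*}
L(z)&=-\frac i2\sigma(u,g)+\frac z\beta\,m(u,g)-\intp n(x)(e^{ixz}-1)\,d\eps_{ug},\\
M(z)&=a_g\Big(\frac{iz}2-\frac{z^2}{2\beta}\Big)+\int_{x>0}\big[n(x)(e^{ixz}-1)+n(-x)(e^{-ixz}-1)\big]\,d\eps_g .
\end{align*}

Let $\beta<\infty$ and $z\in S_\beta$. The integrand of $L$ is $O((1+|z|)/|x|)$, and $1/|x|$ is $|\eps_{ug}|$-integrable. The integrand of $M$ is $O(1/x)$ for $x\ge1$. It equals $w_\beta(x)(\cos xz-1)+i\sin(xz)/x$, so it is $O(1+|z|^2)$ for $x\le1$. Hence $L$ and $M$ are analytic and polynomially bounded on $S_\beta$. Using $e^{-\beta x}n(x)=n(-x)$ and \eqref{eq:mean}, we find
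\begin{equation}\label{eq:LM}
L(t+i\beta)=L(t)+i\sigma(u,T_tg),\qquad M(t+i\beta)=M(-t)=M(t)-ic_g(t).
\end{equation}
So the extension of \eqref{eq:corr} acquires the factor $e^{i\sigma(f,T_tg)}$ at $t+i\beta$, as the KMS condition requires. Its modulus is at most $1$ on both boundary lines and at most $e^{C(1+|z|^2)}$ inside. By Phragm\'en--Lindel\"of it is bounded.

Let $\beta=\infty$. Both integrands live on $x>0$ and are bounded by $\min(|z|,2/x)$. So both integrals are analytic on $S_\infty$, and they are $o(|z|)$ by dominated convergence. Also $\Re(ia_gz/2)\le0$. Thus the extension of \eqref{eq:corr} is bounded by $e^{o(|z|)}$ in the half-plane and by $1$ on $\R$. Again it is bounded.
\end{proof}

\begin{theorem}[Quantum stability equals classical stability]\label{th:exist}
For a linear Boson system the following assertions are equivalent.
\begin{enumerate}\itemsep0pt
\item[(i)] There is a positive energy representation.
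\item[(ii)] There is a $\beta$-equilibrium state for some $\beta\in(0,\infty]$.
\item[(iii)] The system is stable in the sense of Definition~\ref{def:stable}.
\item[(iv)] There is a $\beta$-equilibrium state for every $\beta\in(0,\infty]$.
\end{enumerate}
If the functions $\sigma(f,T_tg)$ are continuously differentiable, these assertions hold if and only if the classical energy is non-negative.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Proposition~\ref{pr:posen}, and (ii)$\Rightarrow$(iii) is Proposition~\ref{pr:reg}(a). For (iii)$\Rightarrow$(iv), apply Proposition~\ref{pr:constr} to the indicator function $\varrho$ of $0\in Z_\beta$. For (iv)$\Rightarrow$(i), take the GNS representation of a ground state. The last sentence is Proposition~\ref{pr:diff}.
\end{proof}

\section{Classification of the equilibrium states}\label{s:class}

\begin{theorem}[All ground and KMS states]\label{th:class}
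Let the system be stable, and let $0<\beta\le\infty$. Then \eqref{eq:main} is an affine weak$^*$ homeomorphism from the state space of $\cW(Z_\beta,m)$ onto the set of all $\beta$-equilibrium states of $\cW(E,\sigma)$.
\end{theorem}

The map is affine and injective, and it is a homeomorphism onto its image for pointwise convergence. Only surjectivity remains to be shown. So we fix a $\beta$-equilibrium state, with characteristic function $\chi$, and use the map $K$ of Proposition~\ref{pr:reg}.

\subsection{The linearized equilibrium condition}

For $u\in E$ and $h\in D$ the Weyl relations give
\[
\chi(u+\lambda h)=e^{\frac i2\lambda\sigma(u,h)}\ip{W(-u)\Omega}{W(\lambda h)\Omega}
=e^{-\frac i2\lambda\sigma(u,h)}\ip{W(-\lambda h)\Omega}{W(u)\Omega}.
\]
Hence $d(u,h):=\partial_\lambda\chi(u+\lambda h)|_{\lambda=0}$ exists. Differentiating both expressions, and taking mean and difference, we obtain
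\begin{align}
d(u,h)&=\tfrac i2\big(\ip{W(-u)\Omega}{Kh}+\ip{Kh}{W(u)\Omega}\big),\label{eq:d}\\
\sigma(u,h)\chi(u)&=\ip{Kh}{W(u)\Omega}-\ip{W(-u)\Omega}{Kh}.\label{eq:comm}
\end{align}
In particular $d(u,h)$ is real linear in $h$. We also have
\begin{equation}\label{eq:lip}
|\chi(u+\lambda h)-\chi(u)|\le|\lambda|\big(\|Kh\|+\tfrac12|\sigma(u,h)|\big).
\end{equation}

\begin{lemma}[Fluctuation--dissipation relation]\label{le:fd}
Let $u,g\in E$, and put $p(t):=d(u,h_t)$ and $q(t):=\sigma(u,T_tg)$. Then
\begin{equation}\label{eq:fd}
\theta_\beta\,\tilde p=-\tfrac i2\,\chi(u)\,\tilde q .
\end{equation}
This holds on $\R$ if $\beta<\infty$, and on $\R\setminus\{0\}$ if $\beta=\infty$.
\end{lemma}

\begin{proof}
The expectation values of $W(u-\lambda g)W(\lambda T_tg)$ and of the reversed product are
\[
G^\mp_\lambda(t)=e^{\mp\frac i2\sigma(u-\lambda g,\lambda T_tg)}\,\chi(u+\lambda h_t).
\]
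As $\lambda\to0$, the quotients $(G_\lambda^\mp-\chi(u))/\lambda$ converge pointwise to $G^\mp:=p\mp\frac i2\chi(u)q$. They are $O(1+|t|)$ uniformly in $|\lambda|\le1$, by \eqref{eq:lip}, Proposition~\ref{pr:reg}(c) and Lemma~\ref{le:spec}. So they converge as tempered distributions.

For $\beta<\infty$, the KMS condition and \eqref{eq:shift} give $\widetilde{G^+}=e^{-\beta x}\widetilde{G^-}$ in the limit. For $\beta=\infty$, positivity of $H$ gives $\operatorname{supp}\widetilde{G^-}\subseteq[0,\infty)$ and $\operatorname{supp}\widetilde{G^+}\subseteq(-\infty,0]$. In each case this is equivalent to \eqref{eq:fd}.
\end{proof}

\subsection{Gaussian form along the increments}

\begin{lemma}\label{le:gauss}
The function $\chi(u)e^{\frac14s_\beta(u)}$ on $E_\beta$ is constant on the cosets of $D$. In particular $\Re\ip{Kh}{Kh'}=\frac12s_\beta(h,h')$ for $h,h'\in D$.
\end{lemma}

\begin{proof}
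Let $u\in E_\beta$ and $g\in E$, and put $p_0(t):=-\frac12\chi(u)s_\beta(u,h_t)$. With the function $L$ from the proof of Proposition~\ref{pr:constr}, we have on the real axis
\[
p_0-\tfrac i2\chi(u)q=\chi(u)L,\qquad p_0+\tfrac i2\chi(u)q=\chi(u)\overline L .
\]
The function $L$ is analytic and polynomially bounded on $S_\beta$. For $\beta<\infty$, \eqref{eq:LM} says $\overline{L(t)}=L(t+i\beta)$. So in both cases \eqref{eq:shift} shows that $p_0$ satisfies \eqref{eq:fd}, too.

The difference $p-p_0$ is continuous and vanishes at $t=0$. Its spectral distribution is annihilated by $\theta_\beta$. If $\beta<\infty$, the only zero of $\theta_\beta$ is a simple one at the origin, so $p-p_0$ is constant.

If $\beta=\infty$, the spectral distribution is supported at the origin, so $p-p_0$ is a polynomial. But $|p(t)|\le\|Kh_t\|$ and $|p_0(t)|\le\frac12s_\infty(u)^{1/2}s_\infty(h_t)^{1/2}$. Both bounds are $O(|t|^{1/2})$ at infinity, by Proposition~\ref{pr:reg}(c) and \eqref{eq:shh}. So $p-p_0$ is constant here as well.

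Hence $p=p_0$. By linearity,
\[
d(u,h)=-\tfrac12s_\beta(u,h)\,\chi(u),\qquad u\in E_\beta,\ h\in D .
\]
Apply this at all the points $u+\lambda h$. It shows that $\chi(u+\lambda h)e^{\frac14s_\beta(u+\lambda h)}$ has derivative zero for every $\lambda$, which proves the first assertion. For $u=0$ we get $\chi(\lambda h)=e^{-\lambda^2s_\beta(h)/4}$. Thus $\|Kh\|^2=\frac12s_\beta(h)$, and polarization finishes the proof.
\end{proof}

\subsection{Support of the characteristic function}

\begin{lemma}\label{le:supp}
If $\chi(u)\ne0$, then $u\in E_\beta$.
\end{lemma}

\begin{proof}
Let $g\in E$, and let $k$ be a real function with $\hat k\in C_c^\infty(\R)$. If $\beta=\infty$, assume that $\hat k$ vanishes near $0$. Define the real Schwartz function $k_1$ by $\hat k_1=2i\theta_\beta\hat k$. By \eqref{eq:fd} and \eqref{eq:d},
\[
\Big|\chi(u)\int kq\,dt\Big|=\Big|\int k_1p\,dt\Big|\le\Big\|\int k_1(t)\,Kh_t\,dt\Big\| .
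\]
By Lemma~\ref{le:gauss}, the square of the last norm is $\frac12\iint k_1(t)k_1(t')s_\beta(h_t,h_{t'})\,dt\,dt'$. We insert \eqref{eq:shh} and use $\int k_1dt=0$, as well as $\int tk_1dt=\beta\hat k(0)$ for $\beta<\infty$. The result is
\begin{equation}\label{eq:supp}
|\chi(u)|^2\Big(\int k(t)\,\sigma(u,T_tg)\,dt\Big)^2
\le2\intp\frac{\theta_\beta(x)}x\,|\hat k|^2\,d\eps_g+\beta\,a_g\,\hat k(0)^2,
\end{equation}
where the last term is absent for $\beta=\infty$.

First take $g=u$ and $\hat k=-ix\varphi$. Here $\varphi\in C_c^\infty(\R)$ is real and even, and vanishes near $0$ if $\beta=\infty$. Then $\int kc_u\,dt=-\int\varphi\,d\eps_u$, and \eqref{eq:supp} reads
\begin{equation}\label{eq:supp2}
|\chi(u)|^2\Big(\int\varphi\,d\eps_u\Big)^2\le2\intp\frac{\varphi^2}{w_\beta}\,d\eps_u .
\end{equation}
Choose $\varphi=\gamma w_\beta$, with an even $\gamma\in C_c^\infty(\R\setminus\{0\})$ and $0\le\gamma\le1$. This gives $\int\gamma w_\beta\,d\eps_u\le2|\chi(u)|^{-2}$. Letting $\gamma$ increase to $1$, we find that $\intp w_\beta\,d\eps_u$ is finite.

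Let $\beta=\infty$. By \eqref{eq:comm} and Proposition~\ref{pr:reg}(c),
\[
|\chi(u)c_u(t)|\le2\|K(T_tu-u)\|=O(|t|^{1/2}),\qquad t\to\infty .
\]
Hence $a_u=\lim c_u(t)/t=0$, and $u\in E_\infty$.

Let $\beta<\infty$. Take even test functions $\varphi$ with $0\le\varphi\le1$ and $\varphi(0)=1$, whose supports shrink to $\{0\}$. Then \eqref{eq:supp2} gives $a_u=0$. So \eqref{eq:mean} applies to $u$ and any $g\in E$. Using the same functions as $\hat k$ in \eqref{eq:supp}, we get in the limit
\[
|\chi(u)|^2\,m(u,g)^2\le\beta\,a_g,\qquad g\in E .
\]
The Riesz representation theorem now provides $u^\flat\in N$. Thus $u\in E_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
By Lemmas~\ref{le:gauss} and~\ref{le:supp}, $\chi$ has the form \eqref{eq:main} for some function $\varrho$ on $Z_\beta$ with $\varrho(0)=1$. We must show that $\varrho$ is $m$-positive.

Given finitely many $f_j\in E_\beta$, choose $f_j^{(n)}\in f_j+D$ as in Lemma~\ref{le:cov}(c). Then
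\[
\chi(f_l^{(n)}-f_j^{(n)})\to\varrho(f_l-f_j+D),\qquad\sigma(f_j^{(n)},f_l^{(n)})\to m(f_j,f_l),
\]
the latter by Lemma~\ref{le:cov}(b). So the inequality \eqref{eq:pos} for $\chi$ and the $f_j^{(n)}$ turns, in the limit, into the required inequality for $\varrho$.
\end{proof}

\begin{summary}[The equilibrium problem]
Equilibrium states exist, at one temperature or equivalently at all, precisely for the stable systems. At given $\beta$ they all coincide on the increments $D$, where they are regular and Gaussian, and their characteristic functions vanish outside $E_\beta$. The only freedom is a state of the zero modes $Z_\beta$. These modes are classical at positive temperature, and they carry the commutator form $m$ at zero temperature.
\end{summary}

\section{Consequences and examples}\label{s:appl}

\subsection{Simplex structure, uniqueness, and regular states}

\begin{corollary}\label{co:simplex}
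Let the system be stable.
\begin{enumerate}\itemsep0pt
\item[(a)] For $\beta<\infty$ the KMS states form a Bauer simplex, namely that of the probability measures on the compact dual of the discrete group $Z_\beta$. This group does not depend on $\beta$. The extremal KMS states are given by \eqref{eq:main} with $\varrho$ a character.
\item[(b)] For $0<\beta\le\infty$, the $\beta$-equilibrium state is unique if and only if $E_\beta=D$.
\item[(c)] A regular ground state exists if and only if $E_\infty=E$ and $\cW(E/D,m)$ has a regular state.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $m=0$, this is Bochner's theorem for $Z_\beta$. (b) If $Z_\beta\neq0$, the indicator functions of the origin and of a line are two different choices of $\varrho$. (c) The function \eqref{eq:main} is continuous on all lines through the origin if and only if $E_\beta=E$ and $\varrho$ has that property.
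\end{proof}

At positive temperature, the customary one-particle Hilbert space turns out to be a consequence of regularity.

\begin{corollary}[One-particle structure]\label{co:one}
For a linear Boson system and $\beta<\infty$ the following are equivalent.
\begin{enumerate}\itemsep0pt
\item[(i)] There is a regular $\beta$-KMS state.
\item[(ii)] There is a $\beta$-KMS state $\chi(f)=e^{-s(f,f)/4}$, with $s$ a positive symmetric form on $E$.
\item[(iii)] There are a complex Hilbert space, an injective self-adjoint operator $\mathsf h\ge0$ in it, and a real linear map $\kappa:E\to\operatorname{dom}\mathsf h^{-1/2}$ such that $\sigma(f,g)=\Im\ip{\kappa f}{\kappa g}$ and $\kappa T_t=e^{it\mathsf h}\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{th:exist} and~\ref{th:class}, (i) implies that the system is stable with $E_\beta=E$. This in turn gives (ii), with $\varrho=1$, and (ii) implies (i).

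Suppose the system is stable with $E_\beta=E$, so that $m=0$. In the notation of Appendix~\ref{app}, let $\mathsf h$ be the part of $A$ in the range of $P((0,\infty))$, and put
\[
\kappa f:=\sqrt2\,\big(\mathsf h\,\hat\zeta(\mathsf h)\big)^{-1/2}P((0,\infty))\,jf .
\]
Then $\ip{\kappa f}{\kappa g}=2\int_{x>0}x^{-1}d\eps_{fg}$, whose imaginary part is $\sigma(f,g)$. Since $\intp x^{-2}d\eps_f<\infty$, we have $\kappa f\in\operatorname{dom}\mathsf h^{-1/2}$. This is (iii).

Conversely, (iii) gives \eqref{eq:stable}, with $a_f=0$ and with $\nu_f$ the spectral measure of $\kappa f$. The function $\coth(\beta x/2)$ is $\nu_f$-integrable. The time average $m$ vanishes, because $\mathsf h$ is injective. So $E_\beta=E$.
\end{proof}

\begin{example}[One degree of freedom]
We return to Subsection~\ref{s:one}. For $k<0$ the energy is indefinite, so there is no equilibrium state and no positive energy representation. For $k>0$ one has $D=E$, so the Gibbs state, respectively the oscillator vacuum, is unique among all states. For $k=0$ and $f=(u,v)$ we find
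\[
a_f=u^2,\qquad\nu_f=0,\qquad E_\beta=D=\{0\}\times\R,\qquad s_\beta((0,v))=2v^2/\beta .
\]
Hence \eqref{eq:maxwell} is the only $\beta$-equilibrium state. For $\beta=\infty$ this recovers \cite[Proposition~B.1]{LMS}.
\end{example}

\begin{example}[An ultraviolet obstruction]
Without differentiability, positivity of the energy does not suffice. Let $E$ have a basis $(e_s)_{s\in\R}$, with $T_te_s=e_{s+t}$ and
\[
\sigma(e_s,e_{s+t})=\sum_{n\ge2}\frac{\sin nt}{n\log n}.
\]
The series converges uniformly, since its coefficients decrease and are $o(1/n)$. Every $c_f'$ is a positive-definite distribution. But the only candidate for $\nu_{e_0}$ is $\sum_n(n\log n)^{-1}\delta_n$, which violates the integrability condition in \eqref{eq:stable}. So this system has no equilibrium state.
\end{example}

\subsection{Klein--Gordon fields and ergoregions}

Consider a globally hyperbolic spacetime with a complete Killing field $X$, and a smooth real potential $V$ invariant under its flow. Let $E$ consist of the real smooth solutions of $(-\Box+V)u=0$ with compactly supported Cauchy data. It carries the usual symplectic form, and the flow of $X$ induces $T_t$.

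\begin{corollary}[No equilibrium with an ergoregion]
If $X$ is spacelike at some point, then $\cW(E,\sigma)$ has no KMS state, no ground state and no positive energy representation, for either orientation of the flow.
\end{corollary}

\begin{proof}
Take a smooth spacelike Cauchy surface $\Sigma$ through the point. Write $X=\ell\,\mathbf n+Y$, with $\mathbf n$ the unit normal and $Y$ tangent to $\Sigma$. The functions $\sigma(u,T_tu')$ are smooth. Up to a fixed sign, $\frac12c_u'(0)$ is the Killing energy
\[
\int_\Sigma\Big[\frac\ell2\big(\pi^2+|\nabla u|^2+Vu^2\big)+\pi\,Y\cdot\nabla u\Big]\,d\mathrm{vol},
\]
where $\pi$ is the normal derivative of $u$.

At the given point $|Y|>|\ell|$. Choose a smooth function $y$ on $\Sigma$ with $\nabla y=Y$ at that point, and a bump function $\gamma$ supported close to it. For the Cauchy data $u=\gamma\sin(\lambda y)$ and $\pi=\pm\lambda\gamma|\nabla y|\cos(\lambda y)$, the integrand is
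\[
\lambda^2\gamma^2\cos^2(\lambda y)\big(\ell|\nabla y|^2\pm|\nabla y|\,Y\cdot\nabla y\big)+O(\lambda).
\]
The last bracket equals $|Y|^2(\ell\pm|Y|)$ at the given point. So the energy takes both signs for large $\lambda$, and Theorem~\ref{th:exist} applies.
\end{proof}

This covers the asymptotic time translations in the exterior of a rotating Kerr black hole. Pinamonti, Sanders and Verch \cite{PSV} prove, locally and for general quantum fields, that the KMS condition along a spacelike Killing field contradicts a microlocal condition on the two-point function. The corollary is global and concerns linear fields only, but it imposes no condition on the state.

\appendix
\section{Proof of Lemma~\ref{le:spec}}\label{app}

Choose a real even $\zeta\in C_c^\infty(\R)$ with $\hat\zeta>0$ everywhere. For instance, take $\zeta=(\zeta_0*\zeta_0)^2$ with a real even $\zeta_0\ne0$ in $C_c^\infty(\R)$. Define
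\[
(f|g):=-\int\zeta'(t)\,\sigma(f,T_tg)\,dt .
\]
This real bilinear form is $T_t$-invariant. It is symmetric, because $\zeta'$ is odd and $\sigma(g,T_tf)=-\sigma(f,T_{-t}g)$. By \eqref{eq:eps},
\[
(f|T_tf)=\int e^{ixt}\,\hat\zeta(x)\,d\eps_f(x).
\]
So the form is positive, and $(f|T_tf)$ is continuous in $t$.

Divide out the null vectors, complexify and complete. This gives a complex Hilbert space, a real linear map $j$ from $E$ into it, and a self-adjoint operator $A$ with $jT_t=e^{itA}j$. Let $P$ be the spectral measure of $A$, and put
\[
\eps_{fg}(dx):=\hat\zeta(x)^{-1}\ip{jf}{P(dx)\,jg}.
\]
Then $\eps_{ff}=\eps_f$. Part (b) and the covariance in (a) follow from the spectral theorem. The symmetries in (a) hold because $P$ is self-adjoint and $(f|T_tg)$ is real. They also show that the positive form $a$ is real and symmetric.

By (b) and \eqref{eq:eps}, the function $\min(1,|x|^{-1})$ is $|\eps_{fg}|$-integrable. We polarize \eqref{eq:eps}, using (a) and the evenness of $\sin(xs)/x$ in $x$. This gives
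\[
\sigma(f',T_sg)+\sigma(g,T_sf')=2\int\frac{\sin xs}x\,d\eps_{f'g}(x).
\]
Now take $s=t/2$ and $f'=T_{-t/2}f$. The left side becomes $\sigma(f,T_tg)-\sigma(f,g)$. On the right side $\eps_{f'g}=e^{ixt/2}\eps_{fg}$, and $2e^{ixt/2}\sin(xt/2)/x=(e^{ixt}-1)/(ix)$, with value $t$ at $x=0$. This is \eqref{eq:polar}. The growth estimate follows from $|e^{ixt}-1|/|x|\le(2+|t|)\min(1,|x|^{-1})$. \qed

\begin{thebibliography}{99}\itemsep0pt\small

\bibitem{AMS} Acerbi F., Morchio G., Strocchi F., Infrared singular fields and nonregular representations of canonical commutation relation algebras, \emph{J. Math. Phys.} \textbf{34} (1993), 899--914.

\bibitem{BHR} Binz E., Honegger R., Rieckers A., Construction and uniqueness of the $C^*$-Weyl algebra over a general pre-symplectic space, \emph{J. Math. Phys.} \textbf{45} (2004), 2885--2907.

\bibitem{BR} Bratteli O., Robinson D.W., Operator algebras and quantum statistical mechanics, Vol.~2, 2nd ed., Springer, Berlin, 1997.

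\bibitem{DG} Derezi\'nski J., G\'erard C., Positive energy quantization of linear dynamics, arXiv:0906.5479.

\bibitem{Gerard} G\'erard C., Microlocal analysis of quantum fields on curved spacetimes, European Mathematical Society, 2019, arXiv:1901.10175.

\bibitem{Kay79} Kay B.S., A uniqueness result in the Segal--Weinless approach to linear Bose fields, \emph{J. Math. Phys.} \textbf{20} (1979), 1712--1713.

\bibitem{Kay85} Kay B.S., A uniqueness result for quasi-free KMS states, \emph{Helv. Phys. Acta} \textbf{58} (1985), 1017--1029.

\bibitem{Kubo} Kubo R., Statistical-mechanical theory of irreversible processes.~I, \emph{J. Phys. Soc. Japan} \textbf{12} (1957), 570--586.

\bibitem{LMS} L\"offelholz J., Morchio G., Strocchi F., Ground state and functional integral representations of the CCR algebra with free evolution, arXiv:math-ph/0212037.

\bibitem{MSTV} Manuceau J., Sirugue M., Testard D., Verbeure A., The smallest $C^*$-algebra for canonical commutations relations, \emph{Comm. Math. Phys.} \textbf{32} (1973), 231--243.

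\bibitem{MV} Manuceau J., Verbeure A., Quasi-free states of the C.C.R.-algebra and Bogoliubov transformations, \emph{Comm. Math. Phys.} \textbf{9} (1968), 293--302.

\bibitem{NR} Neeb K.-H., Russo F.G., Ground state representations of topological groups, arXiv:2108.00757.

\bibitem{PSV} Pinamonti N., Sanders K., Verch R., Local incompatibility of the microlocal spectrum condition with the KMS property along spacelike directions in quantum field theory on curved spacetime, arXiv:1806.02124.

\bibitem{RST} Rocca F., Sirugue M., Testard D., On a class of equilibrium states under the Kubo--Martin--Schwinger condition. II.~Bosons, \emph{Comm. Math. Phys.} \textbf{19} (1970), 119--141.

\bibitem{Sanders} Sanders K., Thermal equilibrium states of a linear scalar quantum field in stationary spacetimes, arXiv:1209.6068.

\bibitem{Segal} Segal I.E., Mathematical characterization of the physical vacuum for a linear Bose--Einstein field, \emph{Illinois J. Math.} \textbf{6} (1962), 500--523.

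\bibitem{Weinless} Weinless M., Existence and uniqueness of the vacuum for linear quantized fields, \emph{J. Funct. Anal.} \textbf{4} (1969), 350--379.

\bibitem{Zellner} Zellner C., On the existence of regular vectors, in Representation Theory -- Current Trends and Perspectives, European Mathematical Society, 2017.

\end{thebibliography}
\end{document}
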